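\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cx{{\mathbb C}}
\def\ff{{\mathbb F}}
\def\proj{{\mathbb P}}
\def\rat{{\mathbb Q}}
\def\integ{{\mathbb Z}}
\def\ball{{\mathbb B}}
\def\calu{{\mathcal U}}
\def\caln{{\mathcal N}}
\def\calo{{\mathcal O}}
\def\inv{^{-1}}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{(\alph{enumi})}

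\begin{document}

\title{On the integral monodromy of cyclic covers of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D05; Secondary 11E57, 14J70, 32S40}

\begin{abstract}
A smooth hypersurface of degree $d$ in $\proj^n$ is the branch locus of a cyclic cover of degree $d$. For all $n\ge2$ and $d\ge3$ we determine the exact integral monodromy group of the universal family, acting on the cover and its branch locus together. We also show that the ad\`elic monodromy away from $p$ is unchanged in any characteristic $p$ prime to the degree of the cover, including $p=2$. This extends Achter's calculation for cubic surfaces and threefolds.
\end{abstract}

\maketitle

\section{Introduction}

The cyclic triple cover of $\proj^3$ branched along a smooth cubic surface is a cubic threefold, whose middle cohomology is a Hermitian lattice of signature $(4,1)$ over $\integ[\zeta_3]$. Achter \cite[Thm.\ 4.3]{achter} showed that the geometric $\integ_\ell$-monodromy group of this family consists of all unitary matrices whose determinant is a sixth root of unity, provided that $\ell$ and the characteristic are distinct and different from $2$ and $3$. The same theorem gives $\Sp_{10}(\integ_\ell)$ for the family of all cubic threefolds, away from the prime $2$. Every smooth hypersurface $Y\subset\proj^n$ of degree $d$ has such a cyclic cover $Z$, and one would like an equally exact answer for all $n$ and $d$ and at all primes.

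Existing methods answer parts of this question. Beauville \cite{beauville}, using work of Ebeling \cite{ebeling} and Janssen \cite{janssen}, found the integral monodromy of $Y$ itself. Carlson and Toledo \cite{ct} proved Zariski density on eigenspaces in the cohomology of $Z$. Exact results for $Z$ come from period maps to ball quotients: for cubic surfaces \cite{act02}, cubic threefolds \cite{act11} and plane quartics \cite{kondo,medrano}. Achter's passage to positive characteristic for cubic surfaces also relies on a Shimura variety. For covers of the line, see \cite{ap,nesterov,venky}.

Our approach is to keep the eigenspaces together. The lattice $M=H_n(Z\smallsetminus Y,\integ)$, recently studied by Looijenga \cite{looijenga}, glues the homology of $Z$ to that of $Y$. It is the Milnor lattice of the cone over $Y$, and the automorphisms of its Seifert form make up a unitary group over the group ring $\integ[\mu_d]$.

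In Section \ref{seccx} we calculate the monodromy group of $M$ for every $n\ge2$ and $d\ge3$ (Theorem \ref{thmain}). \emph{An automorphism of the Seifert form is a monodromy transformation if and only if it acts trivially on the group $H^{n+1}(\mu_d,M)\cong\integ/d$ and has positive spinor norm.} When $n$ is even and $d$ is odd, the second condition is replaced by invariance of a quadratic form modulo $2$. Outside four small cases, Theorem \ref{thadelic} describes the ad\`elic closure just as explicitly, including at the primes which divide $2d$.

In Section \ref{secarith} we carry these results to every characteristic prime to the degree of the cover (Theorem \ref{thmono}). In particular, Achter's theorem acquires a form valid for all $\ell$ simultaneously, and in characteristic two (Corollary \ref{corcubic}).

Several ideas are borrowed. Ebeling and Janssen obtain unipotent elements from pairs of vanishing cycles with isotropic difference, and Venkataramana \cite{venky} uses opposite unipotent radicals for covers of the line. The Picard--Lefschetz formula we use goes back to Pham \cite{pham} and Givental \cite{givental}. Section \ref{subseclocal} adapts standard arguments of unitary $K$-theory \cite{bak} to a module which is not projective. Hertling \cite{hertling} proposed comparing the monodromy of a singularity with the automorphisms of its Seifert form. Our method says nothing about $n=1$.

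\section{Background and Notation}

Throughout, $n\ge2$ and $d\ge3$. We call $(n,d)$ \emph{exceptional} if it is one of
\[
(2,3),\quad(2,4),\quad(3,3),\quad(4,3).
\]
The \emph{Kervaire case} is that in which $n$ is even and $d$ is odd. We write $N(x)=1+x+\dots+x^{d-1}$.

\subsection{Parameter spaces}

Let $\calu$ be the scheme over $\integ$ of forms $f(x_0,\dots,x_n)$ of degree $d$ which define a smooth hypersurface $Y\subset\proj^n$. For $m\mid d$, let $Z_m$ be the cover $w^m=f$ of $\proj^n$, and let $Z=Z_d$. Then $Z\smallsetminus Y$ is the Milnor fiber $F=\{f=1\}$.

Over $\cx$, take the Fermat form as base point. Let $M=H_n(F,\integ)$, and let $\Gamma\subset\GL(M)$ be the image of $\pi_1(\calu(\cx))$. Since the discriminant is irreducible, $\Gamma$ is generated by the conjugates of any one meridian. Let $u_i$ multiply $x_i$ by $\zeta=\exp(2\pi\sqrt{-1}/d)$. Since $\GL_{n+1}(\cx)$ is connected, $u_i\in\Gamma$. The deck group $\mu_d$ is generated by $t=u_0\cdots u_n$. The invariants $M^t$ are the primitive cohomology of $Y$, and $M/M^t$ is the primitive homology of $Z$ \cite[Lemmas 1.1 and 3.1]{looijenga}.

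\begin{proposition}[{\cite{beauville}}]\label{propbeauville}
Let $n$ be even. If $d$ is even, the monodromy group of $H_{n-1}(Y,\integ)$ is the full symplectic group. If $d$ is odd, it is the stabilizer of a quadratic refinement $Q$ of the intersection form modulo $2$.
\end{proposition}

In the Kervaire case we view $Q$ as a function on $M/(2,t-1)M=H_{n-1}(Y,\ff_2)$.

\subsection{Unitary groups}\label{subsecunitary}

Let $\Sigma\subset F$ be the simplex on which all $x_i\ge0$, and let $\Pi=\prod_i(1-u_i)\in\integ[\mu_d^{n+1}]$. By \cite{pham}, the map $x\mapsto x\Pi\Sigma$ identifies
\[
M=\integ[u_0,\dots,u_n]/(N(u_0),\dots,N(u_n)).
\]
A bar will denote the involution $u_i\mapsto u_i\inv$. Let $L(x,y)$ be the coefficient of $1$ in $x\bar y\Pi$. Thus $L$ is the tensor product of $n+1$ copies of the unimodular form with
\begin{equation}\label{eqL}
L(u^i,u^i)=1,\qquad L(u^i,u^{i+1})=-1,\qquad L(u^i,u^j)=0\ \text{ otherwise},
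\end{equation}
exponents being read modulo $d$. By the Thom--Sebastiani theorem \cite[Ch.\ 2]{agv}, $L$ is the Seifert form, up to sign and transposition. So $\Gamma$ preserves it.

Put
\[
R=\integ[t]/(t^d-1),\qquad q=(-1)^{n+1}t,\qquad B(x,y)=\sum_{j\bmod d}L(x,t^jy)\,t^j.
\]
Then $B(x,y)$ is the part of $x\bar y\Pi$ supported on powers of $t$. It is $R$-linear in $x$, and it identifies $M$ with $\Hom_R(M,R)$ because $L$ is unimodular. Since $\Pi=q\bar\Pi$, we have
\[
B(y,x)=q\overline{B(x,y)},\qquad L(y,x)=(-1)^{n+1}L(x,ty).
\]
Hence $L$ determines $t$, and the automorphism group of $(M,L)$ is the unitary group $\Un(M)$ of $B$. Every monomial $\delta$ has $B(\delta,\delta)=1+q$.

For a character $\chi$ of $\mu_d$, let $M_\chi=M\otimes_R\rat(\chi)$. The form induced by $B$ is symmetric if $\chi(q)=1$, alternating if $\chi(q)=-1$, and a multiple of a Hermitian form otherwise. Determinants are taken on each $M_\chi$, and so lie in $R\otimes\rat$. Outside the Kervaire case there is a character with $\chi(q)=1$, and we let $\theta(g)\in\rat^\times/\rat^{\times2}$ be the spinor norm of $g$ on this $M_\chi$. It is normalized so that the reflection in $x$ has spinor norm $B(x,x)/2$.

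\begin{lemma}\label{lemstable}
Let $K_0=R/(t-1)$ if $n$ is odd, and $K_0=R/N(t)$ if $n$ is even. Then $M$ and $K_0$ become isomorphic after adding free $R$-modules. We have $H^{n+1}(\mu_d,M)\cong\integ/d$, and an endomorphism of $M$ kills this group if and only if it factors through a free $R$-module.
\end{lemma}

\begin{proof}
With $I=R/N(t)$ we have $M=I^{\otimes(n+1)}$, the action being diagonal. The tensor product of a lattice with $R$ is free. Schanuel's lemma, applied to the duals of
\[
0\to I\to I\otimes R\to I\otimes I\to0\quad\text{and}\quad 0\to I\to R\to\integ\to0,
\]
shows that $I\otimes I$ and $\integ$ agree up to free summands. This gives the first claim. The others may now be checked on $K_0$. Its endomorphism ring, modulo maps through free modules, is $R/(t-1,N(t))=\integ/d$, and $H^{n+1}(\mu_d,K_0)=\integ/d$.
\end{proof}

It follows that $\dim M_\chi>(d-1)^{n+1}/d-1$. So $\dim M_\chi\ge12$ unless $(n,d)$ is exceptional. Call $g\in\Un(M)$ \emph{stable} if it acts trivially on $H^{n+1}(\mu_d,M)$, that is, if $g-1$ factors through a free module. We use the same word after completion.

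\begin{lemma}\label{lemdet}
The determinant of a stable $g\in\Un(M)$ is a power of $-q$.
\end{lemma}

\begin{proof}
If $g-1=\alpha\alpha'$ factors through a free module, then $r=\det g=\det(1+\alpha'\alpha)$ lies in $R$. The constant coefficient of $r\bar r=1$ is the sum of the squares of the coefficients of $r$, so $r=\pm(-q)^j$. If $n$ and $d$ are odd, then $-1=(-q)^d$. Otherwise some $M_\chi$ is symplectic, and evaluation at $\chi$ shows that the sign is $+$.
\end{proof}

Let $G\subset\Un(M)$ be the group of stable $g$ such that $\theta(g)>0$ or, in the Kervaire case, such that $g$ preserves $Q$. Let $\widehat G\subset\Un(M\otimes\widehat\integ)$ be the group of stable $g=(g_\ell)$ such that
\begin{itemize}
\item $\det g_\ell=(-q)^j$ for an integer $j$ independent of $\ell$, and
\item $\theta(g_\ell)=1$ in $\rat_\ell^\times/\rat_\ell^{\times2}$ for all $\ell$ or, in the Kervaire case, $g$ preserves $Q$.
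\end{itemize}

We will need two kinds of isometry. Suppose that $\gamma+q\bar\gamma=B(y,y)$; such a $\gamma$ exists for every $y$, because the monomials span $M$. If $\gamma$ is a unit, there is a \emph{quasi-reflection}
\[
s(y,\gamma):x\mapsto x-\gamma\inv B(x,y)y.
\]
If $B(e,e)=B(y,e)=0$, there is an \emph{Eichler transformation}
\[
E(e,y,\gamma):x\mapsto x+B(x,e)y-\bar qB(x,y)e-\bar q\gamma B(x,e)e,
\]
and
\begin{equation}\label{eqeichler}
E(e,y,\gamma)E(e,y',\gamma')=E(e,y+y',\gamma+\gamma'+B(y',y)).
\end{equation}
When $B(\delta,\delta)=1+q$ we write $T_\delta=s(\delta,1)$. Then $T_\delta\delta=-q\delta$, and
\begin{equation}\label{eqpower}
T_\delta^ix=x-[i]B(x,\delta)\delta,
\end{equation}
where $[i]$ denotes the Laurent polynomial $(1-(-q)^i)/(1+q)$. Finally, let $\Lambda=\{r-q\bar r:r\in R\}$.

\section{Monodromy groups over the complex numbers}\label{seccx}

Our goal is to prove that $\Gamma=G$. Assuming that $(n,d)$ is not exceptional, we first find a large unipotent subgroup of $\Gamma$. We then work out what it generates at each prime, and return to $\integ$ by the congruence subgroup property. The exceptional pairs are treated last.

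\subsection{Topological monodromy}

\begin{lemma}\label{lempl}
Let $\delta\in M$ be a monomial. Then $T_\delta$ lies in $\Gamma$, and its conjugates generate $\Gamma$. In particular, $\Gamma\subseteq G\cap\widehat G$.
\end{lemma}

\begin{proof}
Since $u_i\in\Gamma$, we may take $\delta=1$. Consider $f_s=\sum x_i^d-s(\sum x_i)^d$. It is singular exactly when $s=(\sum\eta_i)^{1-d}$ for some $(d-1)$st roots of unity $\eta_i$. So the unique singular value nearest to $0$ is $s_0=(n+1)^{1-d}$. There the pencil crosses the discriminant transversally, with one node at $(1:\dots:1)$. Let $T$ be the monodromy of the corresponding meridian.

Let $g\in\mu_d^{n+1}$. On $g\Sigma$ we have $|\sum x_i|^d\le1/s_0$, and equality is attained only if $g$ is a power of $t$. If $B(x,\delta)=0$, the cycle $x\Pi\Sigma$ involves none of the simplices $t^j\Sigma$. On this cycle we therefore have $\operatorname{Re}f_s>0$ for all $|s|\le s_0+\epsilon$. Rescaling by $f_s^{-1/d}$ moves it into $\{f_s=1\}$, continuously in $s$. Thus $T$ fixes $\delta^\perp$. Since $B(\cdot,\delta):M\to R$ is surjective and $T$ is an isometry, it follows that
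\[
Tx=x-rB(x,\delta)\delta\qquad\text{for some }r\in R.
\]

As $u_1$ has no fixed vector, $T$ is nontrivial on every $M_\chi$. Near the node, $Z$ has equation $w^d=z_1^2+\dots+z_n^2+s_0-s$, and the monodromy is $(w,z)\mapsto(\zeta w,-z)$. It acts on the local vanishing homology of $Z$ as $(-1)^nt^{\pm1}$, and on that of $Y$ as $(-1)^n$. After reversing the loop if necessary, we get $1-r(1+q)=\det T=-q$.

If $n$ and $d$ are odd, then $1+q$ is not a zero divisor, and $r=1$. Otherwise $r=1+jN(-q)$ for some integer $j$. Suppose that a prime $\ell$ divides $1+jd$. Then $T$, and hence $\Gamma$, acts trivially on the nonzero module $M/(\ell,1+q)M$. This is impossible, because $N(u_1)=0$ and $\ell\nmid d$. So $1+jd=\pm1$, and $j=0$.
\end{proof}

Let $M(\pm1)$ be the image of $M$ in the space $M_\chi$ with $\chi(t)=\pm1$. It is spanned by the orbit of a monomial. Comparing Lemma \ref{lempl} with the classical Picard--Lefschetz formula identifies $(M(1),B)$, up to sign, with the lattice of vanishing cycles of $Y$. For even $d$ it likewise identifies $M(-1)$ with that of $Z_2$.

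\subsection{Unipotent elements}\label{subsecunip}

From here until Section \ref{subsecexc}, the proofs assume that $(n,d)$ is not exceptional.

A \emph{root} is a vector $\delta$ such that $B(\delta,\delta)=1+q$ and $T_\delta\in\Gamma$. The set of roots is stable under $\pm\Gamma$. Let $V_k\subset M$ be the subring generated by $u_1,\dots,u_k$, and let $V=V_n$. The monomials with exponents at most $d-2$ form a basis of $V_k$. The group $V$ spans $M$ over $R$, and
\[
B(x,y)=L(x,y)+qL(y,x)\qquad(x,y\in V).
\]

Call $x,y\in V$ \emph{adjacent} if one of $L(x,y)$ and $L(y,x)$ is $0$ and the other is $\epsilon=\pm1$. If $x$ and $y$ are adjacent roots, then $x-\epsilon y$ is a root, being $T_yx$ or $-\epsilon T_xy$. The \emph{integral roots} of $V_k$ are the vectors obtained from its monomials and their negatives by repeating this operation. One example is a suitably signed sum of monomials along a path whose nonconsecutive vertices are orthogonal. A product of integral roots in disjoint sets of variables is another, since $L$ is a tensor product and integral roots have $L(x,x)=1$.

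In this subsection write $a,b,c$ for $u_1,u_2,u_3$. Put
\[
e=\begin{cases}a+b+c+ab+bc+ca&\text{if }d=3,\\ (1+a)(1+b)(1-ab)&\text{if }d\ge4.\end{cases}
\]
In both cases $e$ is a signed sum of six monomials which form a hexagon, and $L(e,e)=0$. The partial sum of $e$ along any proper arc of the hexagon is an integral root. Define
\[
\phi(x)=L(e,x),\qquad\phi'(x)=L(x,e),\qquad V^0=\ker\phi\cap\ker\phi'\subset V,
\]
so that $B(x,e)=\phi'(x)+q\phi(x)$ on $V$. The \emph{type} of $x$ is $(\phi(x),\phi'(x))$. An integral root $\rho\in V^0$ is \emph{doubled} if $\rho+e$ or $\rho-e$ is also an integral root. A subgroup $W\subseteq V$ is \emph{accessible} if it is spanned by integral roots, each joined to a doubled root by a chain of adjacent integral roots lying in $W$.

\begin{lemma}\label{lemaccess}
The group $V^0$ is accessible.
\end{lemma}

\begin{proof}
We show by induction on $k$ that four subgroups of $V_k$ are accessible, using integral roots of $V_k$. They are $V_k$ itself, $\ker\phi$, $\ker\phi'$, and $V_k^0=V_k\cap V^0$. All pairings are read off from \eqref{eqL}.

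Suppose that $d=3$ and $k=3$. The monomials $a,b,c$ have type $(1,-1)$, the monomials $ab,bc,ca$ have type $(-1,1)$, and $1$ and $abc$ have type $(0,0)$. So the three kernels coincide. They are spanned by $1$, by $1+abc$, and by the sums of two consecutive vertices of the hexagon. These sums are doubled. So is $1+abc=(1+a)(1+b)(1+c)-e$, and it is adjacent to $1$. Every other basis monomial is adjacent to $1$, so $V_3$ is accessible too.

Suppose that $d\ge4$ and $k=2$. For a monomial $x$, the number $\phi(x)$ is the coefficient of $x$ in $(1-a^2)(1-b^2)(1-ab)$, and $\phi'(x)=\phi(abx)$. The basis monomials of nonzero type are therefore
\[
\begin{array}{c|c|c|c}
1,\ a^2b^2&ab,\ a^2,\ b^2&a^3b,\ ab^3&a^3b^3\\\hline
(1,-1)&(-1,1)&(1,0)&(-1,0)
\end{array}
\]
where the last two columns occur only for $d\ge5$. Hence $V_2^0$ is spanned by the remaining basis monomials, together with
\[
(1+a)(1+b),\qquad ab(1+a)(1+b),\qquad 1+a+a^2,\qquad a^3b(1+b+b^2)
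\]
and their mirror images under $a\leftrightarrow b$; the last vector is omitted if $d=4$. The first two vectors differ by $e$, so they are doubled. So are $a$ and $b$, which are arcs of the hexagon. The other generators are reached by the chains
\[
(a,\ a^2b,\ a^3b^2),\qquad (b,\ 1+a+a^2,\ a^3,\ a^3b(1+b+b^2)),
\]
by chains from $a^3$ through the basis monomials $a^ib^j$ with $i\ge4$, and by mirror images. (For $d=4$ only the first two terms of each displayed chain are needed.) If $d=4$, the three kernels coincide. If $d\ge5$, then $\ker\phi'$ is obtained from $V_2^0$ by adding $a^3b$, which is adjacent to $a^3$. Similarly, $\ker\phi$ is obtained by adding $ab(1+b+b^2)$, which has type $(0,1)$ and is adjacent to $a$. Finally, all basis monomials are connected to $a$.

For the inductive step put $u=u_{k+1}$, and write $x\in V_{k+1}$ as
\[
x=y_0(1+u)+y_1u+\dots+y_{d-2}u^{d-2},\qquad y_j\in V_k.
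\]
Then $\phi(x)=-\phi(y_1)$ and $\phi'(x)=\phi'(y_0)$. So each of the four subgroups of $V_{k+1}$ is a sum of groups $Wv$, where $W$ is one of the four subgroups of $V_k$ and $v$ is $1+u$ or $u^j$. Multiplication by $v$ takes a chain in $W$ ending at a doubled root $\rho$ to a chain in $Wv$ ending at $\rho v$. Continue it in $V_{k+1}^0$ by $(\rho(1+u),\rho)$ or by $(\rho u^j,\dots,\rho u,\rho)$.
\end{proof}

\begin{proposition}\label{propunip}
There is a vector $\beta$, equal to a monomial up to sign, with $B(e,\beta)=1$. For every $y\in e^\perp$ there is a $\gamma$ such that $E(e,y,\gamma)\in\Gamma$. Moreover, $E(e,0,\gamma)\in\Gamma$ for every $\gamma\in\Lambda$.
\end{proposition}

\begin{proof}
By \eqref{eqeichler}, the vectors $y$ for which some $E(e,y,\gamma)$ lies in $\Gamma$ form a group. It is preserved by the stabilizer of $e$ in $\Gamma$. Let $X$ be its largest $R$-submodule. Applying $1-T_\nu$ gives
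\begin{equation}\label{eqgrow}
B(x,\nu)\nu\in X\qquad\text{for all }x\in X\text{ and all roots }\nu\in e^\perp.
\end{equation}
If $\rho$ and $\rho+e$ are roots in $e^\perp$, then $T_\rho\inv T_{\rho+e}=E(e,\bar q\rho,q)$. Since $T_\rho\rho=-q\rho$, it follows that $\rho\in X$. So Lemma \ref{lemaccess} and \eqref{eqgrow} give $RV^0\subseteq X$. As $V^0$ contains two adjacent roots, commutators in \eqref{eqeichler} yield all $E(e,0,\gamma)$ with $\gamma\in\Lambda$.

We will exhibit $\beta,\beta'\in V$ of types $(1,0)$ and $(0,1)$. Then $e^\perp=RV^0+R\xi$, where $\xi=\beta-q\beta'$, and it remains to show that $\xi\in X$.

If $d=3$, then $n\ge5$. Let $h=u_1\cdots u_n$, $\beta=-au_5$ and $\beta'=(-1)^n\beta h\inv$. These vectors have the required types, and $\beta h\in V^0$. Since $u_0=th\inv$, the relation $N(u_0)\beta=0$ reads $\xi=-t^2\beta h$. So $\xi\in X$.

If $d\ge4$, use the following roots.
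\[
\begin{array}{l|c|c|c|c|c}
&\beta&\beta'&\alpha&B(\alpha,\beta)&B(\alpha,\beta')\\\hline
n\ge3&b^2c&a^2(1+c)&(a^2+a+ab+ab^2)c^2&q&-q\\
n=2,\ d\ge6&a^3b&-ab\inv&\alpha_0+qab^{-2}&-q&q\\
n=2,\ d=5&a^3b&-ab\inv&a^4b^2-b^3&q&1
\end{array}
\]
Here $\alpha_0=a^4b+a^4-a^3b\inv+a^2b^{-2}$ is a sum along a path, and in the second row $\alpha=T_{ab^{-2}}\alpha_0$. In each row $\alpha\in RV^0$ and $B(\beta,\beta')=0$. Also, the vector $a^2b\in V^0$ is orthogonal to $\alpha$, and $B(a^2b,\xi)$ is a unit.

In the first two rows, $T_\beta\inv T_{\beta'}\alpha=\alpha\mp\xi$ is a root in $e^\perp$, so $\xi\in X$ by \eqref{eqgrow}. In the third row, \eqref{eqpower} gives
\[
T_\beta^iT_{\beta'}^{-i}\alpha=\alpha-q[i]\xi\qquad\text{whenever }i\equiv3\pmod5.
\]
Thus $X$ contains $[3]^2\xi$ and $[-2]^2\xi$. Since $[3]$ and $[-2]$ generate the unit ideal, $\xi\in X$.
\end{proof}

Put $e'=\beta-e=-T_\beta e$. Then $e'$ is isotropic and $B(e,e')=1$, so $H=Re+Re'$ is an orthogonal summand of $M$. Let $\caln$ be the group of all $E(e,y,\gamma)$ with $y\in H^\perp$. The corresponding group for $e'$ is $\caln'=T_\beta\caln T_\beta\inv$.

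\subsection{Unitary groups over local rings}\label{subseclocal}

The ring $R\otimes\widehat\integ$ is a product of complete local rings. A \emph{block} $A$ is either a factor preserved by the involution, or a product of two factors which it exchanges. Write $\ell$ for the residue characteristic, $J$ for the radical, and $M_A=M\otimes_RA$. Let $E_A\subseteq\Un(M_A)$ be generated by $\caln(A)$ and $\caln'(A)$.

In the Kervaire case, let $A_0=\integ_2$ be the block on which $t=1$. We exclude it in this subsection. For all other blocks,
\begin{equation}\label{eqform}
\{\gamma\in A:\gamma+q\bar\gamma=0\}=\{r-q\bar r:r\in A\}.
\end{equation}
Indeed, $\gamma\mapsto q\bar\gamma$ sends $t^j$ to $(-1)^{n+1}t^{1-j}$. So over $R$ the two groups differ only in the Kervaire case, and then by an index $2$ which $A_0$ accounts for. If $q\equiv1\bmod J$, then $A=\integ_\ell[q]/(q^{\ell^s}-1)$, where $\ell^s$ is the exact power of $\ell$ dividing $d$. In that case $\theta$ is defined on $\Un(M_A)$.

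Suppose that $A$ is local, and call $v\in M_A$ \emph{unimodular} if $B(M_A,v)=A$. For $r\in A^\times$, define elements of $\Un(H_A)$ by
\[
D(r):(e,e')\mapsto(re,\bar r\inv e'),\qquad\sigma:(e,e')\mapsto(-e',-qe).
\]
They normalize $E_A$. Let $C_A$ be the group which they generate together with $E_A$.

\begin{lemma}\label{lemgen}
Let $A$ be local. Then $E_A$ and $C_A$ are normal in $\Un(M_A)=C_A\Un(H_A^\perp)$, and $C_A$ contains every stable isometry.
\end{lemma}

\begin{proof}
Suppose that the $e$-coordinate $r$ of a vector $v$ is a unit. An element of $\caln'(A)$ then removes its component in $H_A^\perp$. If $v$ is isotropic, a further $E(e',0,\gamma)$ moves it to $re$. The same argument with $e$ and $e'$ exchanged shows that the stabilizer of $e$ is $\caln(A)\Un(H_A^\perp)$. Therefore
\begin{equation}\label{eqgauss}
g\in\caln'(A)\,D(r)\,\caln(A)\Un(H_A^\perp)\quad\text{if $ge$ has unit $e$-coordinate $r$.}
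\end{equation}
The last factor is not needed when $g\in\Un(H_A)$. Any unimodular vector acquires a unit $e$-coordinate after applying $1$, $\sigma$, or an element of $\caln(A)$. So $\Un(M_A)=C_A\Un(H_A^\perp)$ and $\Un(H_A)\subseteq C_A$, and normality follows.

We have also shown that a unimodular $y$ can be moved into $H_A$. Hence every $s(y,\gamma)$ with $y$ unimodular lies in $C_A$. The same is true for any $y\in H_A^\perp$, because $y+e$ is unimodular and $s(y,\gamma)\inv s(y+e,\gamma)\in\caln(A)$. We now reduce a stable $g$ to the identity by such quasi-reflections, in three steps.

\emph{Step 1.} Let $\bar M=M_A/\{x:B(x,M_A)\subseteq J\}$. This is a nondegenerate space over $A/J$, and its dimension exceeds $4$ by Lemma \ref{lemstable}. In such dimensions the finite unitary, symplectic and orthogonal groups are generated by isometries which fix a hyperplane pointwise \cite{dieudonne}. If $\ell$ is odd, or if the involution of $A/J$ is nontrivial, then \eqref{eqform} also holds in $A/J$. So these generators lift to quasi-reflections in unimodular vectors.

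Otherwise $A/J=\ff_2$. By \eqref{eqform}, the rule $\mu(y)=\gamma\bmod J$, where $\gamma+q\bar\gamma=B(y,y)$, defines an invariant quadratic form on $M_A$. If $\mu$ descends to $\bar M$, then $g$ acts through its orthogonal group, whose reflections lift. If it does not, then every vector of $\bar M$ has a lift with $\mu=1$, and all symplectic transvections lift. In every case we may assume that $g$ is trivial on $\bar M$.

\emph{Step 2.} Choose roots $\delta_1,\delta_2,\dots$ which lift a basis of $\bar M$. We may begin with $\beta$, $\rho$ and $\rho\pm e$, where $\rho$ is a doubled root adjacent to another root of $V^0$. Their span $P$ is a free orthogonal summand which contains $H_A$. Let $x_1,x_2,\dots$ be the dual basis of $P$, and suppose that $g$ fixes $x_j$ for $j<i$. Put
\[
g'=T_{\delta_i}g,\qquad y=x_i-g'x_i,\qquad\gamma=B(x_i,y).
\]
Then $y=\delta_i$ in $\bar M$, and $\gamma\equiv1\bmod J$. Since $g'$ is an isometry, $\gamma+q\bar\gamma=B(y,y)$ and $B(x_j,y)=0$ for $j<i$. So $s(y,\gamma)\inv g'$ fixes $x_1,\dots,x_i$ and is trivial on $\bar M$. By induction, we may assume that $g$ is trivial on $P$.

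\emph{Step 3.} On $K=P^\perp$ the form $B$ is perfect and takes values in $J$, so $K$ has no free summand. Suppose that $K\ne0$. Lemma \ref{lemstable} and the Krull--Schmidt theorem show that $\ell\mid d$, that $t\equiv1\bmod J$, and that $K=Av\cong K_0\otimes A$. The element $\pi=B(v,v)$ generates the ideal $(N(t))$ if $n$ is odd, and $(1-t)$ if $n$ is even.

If $n$ is odd, then $K\cong\integ_\ell$ and $g|_K=\pm1$. Stability forces $g=1$, unless $\ell=2$ and $d\equiv2\bmod4$. In that case $\pi=r(1+q)$ with $r\in\integ_2^\times$, and $s(v,r)$ acts on $K$ as $-1$.

If $n$ is even, then $\pi=r(1+q)$ for a unit $r$. Since $\pi=q\bar\pi$, we have $\pi=r+q\bar r$, so $s(v,r)$ is defined. Stability gives $gx=x-\lambda B(x,v)v$ for some $\lambda\in A$. Composing with $s(v,r)$ if necessary, we may assume that $\lambda$ is a unit. The equation $B(gv,gv)=\pi$ now says that $\lambda\inv+q\bar\lambda\inv=\pi$ at each nontrivial character. At the trivial character both sides vanish. So $g=s(v,\lambda\inv)$.
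\end{proof}

\begin{proposition}\label{proplocal}
Let $g\in\Un(M_A)$ be stable.
\begin{enumerate}
\item If $q\equiv1\bmod J$, then $\theta(g)$ is the class of a unit.
\item Suppose that $\det g=1$, and that $\theta(g)=1$ if $q\equiv1\bmod J$. Then either $g\in E_A$, or else $\ell=2$, $d$ is even, $q\equiv1\bmod J$ and $g\in E_AT_\beta^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A$ is not local, then $M_A$ is free and $\Un(M_A)$ is a general linear group over a local ring. The groups $\caln(A)$ and $\caln'(A)$ contain the elementary matrices of the first row and column, so $E_A$ is the special linear group.

Now let $A$ be local, and calculate modulo $E_A$. We have $T_\beta\equiv\sigma$ and $\sigma^2=D(q)$. By Lemma \ref{lemgen}, $g\equiv D(r)\sigma^j$ with $j\in\{0,1\}$. Then $\det g=(r/\bar r)(-q)^j$. If $q\equiv1$, then $\theta(g)$ is the class of $r(1)$, the value of $r$ at $q=1$. This proves (a).

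We need two relations. A monomial in $V^0$ gives a conjugate of $T_\beta$ which fixes $e$. So $\sigma$ lies in the normal subgroup $E_A\Un(H_A^\perp)$, and commutes with each $D(x)$ modulo $E_A$. As $\sigma D(x)\sigma\inv=D(\bar x\inv)$, we get
\begin{equation}\label{eqnorm}
D(x\bar x)\in E_A\qquad(x\in A^\times).
\end{equation}
Next, let $A^+$ be the fixed ring of the involution, and let $\varpi=(1-q)(1-\bar q)$. For $x\in A^+$, the image of $e$ under $E(e,0,x(q-1))E(e',0,1-q)$ has $e$-coordinate $1+\varpi x$. By \eqref{eqgauss},
\begin{equation}\label{eqarf}
D(1+\varpi x)\in E_A\qquad\text{whenever $1+\varpi x$ is a unit.}
\end{equation}

Suppose that $q\not\equiv1$. Applying \eqref{eqgauss} to $E(e,0,1-q)\sigma$ shows that we may take $j=0$. Then $r\in A^+$. Since $\varpi$ is a unit, \eqref{eqarf} gives $g\in E_A$.

Suppose that $q\equiv1$. Evaluating $\det g$ at $q=1$ gives $j=0$, so again $r\in A^+$. Since $r(1)$ is a square, \eqref{eqnorm} lets us assume that $r(1)=1$. The ring $A^+$ is spanned over $\integ_\ell$ by $1$, by the elements $q^i+q^{-i}$ and, if $\ell=2$ and $d$ is even, by $z=q^{d/2}$. Modulo $\varpi A^+$ we have $q^i+q^{-i}\equiv2$, and in particular $2z\equiv2$. Hence $r$ is congruent to $1$ or to $z$. Now use \eqref{eqarf} and the fact that $D(z)=\sigma^d\equiv T_\beta^d$.
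\end{proof}

\subsection{Integral monodromy}

\begin{theorem}\label{thadelic}
If $(n,d)$ is not exceptional, the closure $\bar\Gamma$ of $\Gamma$ in $\GL(M\otimes\widehat\integ)$ is $\widehat G$.
\end{theorem}

\begin{proof}
Lemma \ref{lempl} gives $\bar\Gamma\subseteq\widehat G$. Regard each $\Un(M_A)$ as a direct factor of $\Un(M\otimes\widehat\integ)$.

Suppose that $n$ or $d$ is even. Then $T_\beta^{di}x=x-iN(-q)B(x,\beta)\beta$. Let $i$ tend to the element of $\widehat\integ$ which is $1$ at $2$ and $0$ elsewhere. We find that $\bar\Gamma$ contains the component of $T_\beta^d$ in the block with $\ell=2$ and $q\equiv1$.

In the Kervaire case that block is $A_0$. Since $d$ is odd, $\bar\Gamma$ then contains the $A_0$-component of $T_\beta$, and hence the $A_0$-component of each of its own elements. By Proposition \ref{propbeauville}, these components make up the stabilizer of $Q$ in $\Un(M_{A_0})$.

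Proposition \ref{propunip} and \eqref{eqform} now show that $\bar\Gamma$ contains $\caln(A)$, and so $E_A$, for every block $A\ne A_0$. Let $g\in\widehat G$. After multiplying by a power of $T_\beta$, we may assume that $\det g=1$. By Proposition \ref{proplocal} and the preceding paragraphs, each component of $g$ lies in $\bar\Gamma$. Since $\bar\Gamma$ is closed, so does $g$.
\end{proof}

To pass from $\bar\Gamma$ to $\Gamma$ we use two known results.

\begin{proposition}\label{propcsp}
Let $\mathbf H$ be an absolutely almost simple, simply connected, isotropic group over a totally real field with ring of integers $\calo$. Suppose that the sum of its ranks at the real places is at least two.
\begin{enumerate}
\item A subgroup of $\mathbf H(\calo)$ has finite index if it contains arithmetic subgroups of the unipotent radicals of two opposite proper parabolic subgroups \cite[Sec.\ 2]{venky}.
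\item If the group of points of $\mathbf H$ at some real place is not simply connected, then every subgroup of finite index in $\mathbf H(\calo)$ is a congruence subgroup \cite{rag}, \cite[Thms.\ 2 and 3]{pr}.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thmain}
For all $n\ge2$ and $d\ge3$ we have $\Gamma=G$. That is, an automorphism $g$ of $(M,L)$ lies in the monodromy group if and only if
\begin{enumerate}
\item $g$ acts trivially on $H^{n+1}(\mu_d,M)\cong\integ/d$; and
\item $\theta(g)>0$, if $n$ is odd or $d$ is even; $g$ preserves $Q$, if $n$ is even and $d$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof when $(n,d)$ is not exceptional]
For each Galois orbit of characters, let $\mathbf G_\chi$ be the group $\Spin$, $\Sp$ or $\SU$ of $M_\chi$, over the maximal real subfield of $\rat(\chi)$. It is isotropic, because of $e$.

We check the other hypotheses of Proposition \ref{propcsp}. They are clear if $(n,d)=(2,5)$, when the groups are $\Sp_{12}$ and a special unitary group over $\rat(\sqrt5)$. Otherwise $(n+1)(d-2)\ge2d$. The space $M\otimes\cx$ has an orthogonal basis of vectors on which $u_i$ acts as $\zeta^{a_i}$, with $1\le a_i\le d-1$. The value of the form on such a vector is a positive multiple of $\prod(1-\zeta^{a_i})$. Thus $\sum a_i\bmod d$ determines the character, and its two lifts modulo $2d$ give opposite signs. The sums $\sum a_i$ fill an interval of length at least $2d$, and each interior value is attained at least twice. So each class modulo $2d$ is attained at least twice, and both terms of each signature are at least $2$. The corresponding real groups have rank at least two and are not simply connected.

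Let $\mathbf G$ be the product of the restrictions of scalars of the $\mathbf G_\chi$ to $\rat$, and let $\psi$ be its representation on $M\otimes\rat$. The kernel of $\psi$ is trivial in the Kervaire case, and is otherwise the subgroup $\{\pm1\}$ of the spin factor. Let $\widetilde\Gamma\subset\mathbf G(\rat)$ be the preimage of $\Gamma$. By Proposition \ref{propunip}, $\Gamma$ contains subgroups of finite index in $\caln$ and $\caln'$. Their lifts meet each factor of $\mathbf G$ in arithmetic subgroups of opposite unipotent radicals. By Proposition \ref{propcsp}, $\widetilde\Gamma$ is therefore a congruence subgroup. In other words, $\widetilde\Gamma=\mathbf G(\rat)\cap C$, where the compact group $C$ is its closure in the finite ad\`elic points. Theorem \ref{thadelic} gives
\[
\psi(C)=\{g\in\widehat G:\det g=1\}.
\]

If there is a spin factor, we claim that $C$ contains $\prod_\ell\{\pm1\}$. Fix $\ell$, and choose $x\in C$ such that $\psi(x)$ is $T_{u_1}\inv T_{u_2}$ at $\ell$ and $1$ elsewhere. The roots $u_1$ and $u_2$ are orthogonal, so they anticommute in the Clifford algebra. Hence conjugation by $T_{u_1}$, which preserves $C$, multiplies $x$ by the element which is $-1$ at $\ell$ and $1$ elsewhere. This proves the claim.

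Now let $g\in G$. By Lemma \ref{lemdet} we may assume that $\det g=1$. If $\theta(g)$ is defined, it is positive and is a unit at every prime (Proposition \ref{proplocal}), so it is trivial. Thus $g$ lies in $\psi(C)$ and lifts to $\mathbf G(\rat)$. By the claim, the lift lies in $C$. So $g\in\Gamma$.
\end{proof}

\subsection{The exceptional pairs}\label{subsecexc}

In these four cases some factor has real rank at most one. We handle it by means of known period maps.

\begin{proof}[Proof of Theorem \ref{thmain} when $(n,d)$ is exceptional]
Let $S\subseteq M/M^t$ be the kernel of the $d$th cyclotomic polynomial in $t$. The intersection form of $Z$, which is determined by $L$, makes $S$ a Hermitian lattice over $\integ[\zeta]$ on which $G$ acts. We claim that $\Gamma$ surjects onto $\PU(S)$.

For $(2,4)$, $(3,3)$ and $(4,3)$, the period map embeds the moduli space of $Y$ as a Zariski open subset of a ball quotient $\ball/\PU(S)$ \cite{kondo,act02,act11}. This map lifts to $\ball/\Gamma$. So the connected cover $\ball/\Gamma\to\ball/\PU(S)$ generically has a section, and has degree one. For $(2,3)$, the lattice $S$ is $E_6$. Its unitary group is the product of $\{\pm1\}$ and the Shephard--Todd group $G_{25}$ of order $648$. The latter is generated by the chain $T_{u_1},T_1,T_{u_2}$ of reflections of order three. This proves the claim.

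Let $g\in G$. Since $t\in\Gamma$, we may assume that $g$ acts on $S$ by a sign $\eta$, and that $\eta=1$ if $d=4$.

For $(3,3)$, we have $B((\eta g-1)M,M)\subseteq N(t)R$. So $\eta g$ acts trivially on $E_6/3E_6^*$, where $E_6=M(1)$. Two roots of $E_6$ differ by a vector of norm at most $8$, whereas nonzero vectors of $3E_6^*$ have norm at least $12$. Hence $g=\eta$ on all of $M$, and stability gives $g=1$.

In the other cases $n$ is even, and we show that $g$ is trivial on $M_\chi$ for all $\chi\ne1$. For $(2,3)$ and $(4,3)$ the rank of $S$ is odd, so $\eta=1$ by Lemma \ref{lemdet}. For $(2,4)$, we have $B((g-1)M,M)\subseteq(1+t^2)R$. So $g$ acts trivially on $E_7/2E_7^*$, where $E_7=M(-1)$, and therefore acts on $E_7$ as $\pm1$. Lemma \ref{lemdet} rules out $-1$.

It follows that $B((g-1)M,M)\subseteq N(t)R$, so $g\equiv1\bmod d$ on the unimodular lattice $M(1)=H_{n-1}(Y,\integ)$. Let $\Gamma_Y$ be the monodromy group of this lattice. It contains the image of $g$, by Proposition \ref{propbeauville}. Since $T_1^d$ is trivial on $M_\chi$ for $\chi\ne1$, it suffices to show that its normal closure in $\Gamma_Y$ contains every element of $\Gamma_Y$ congruent to $1$ modulo $d$.

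For $\SL_2(\integ)$ and $d=3$ this is classical. For $\Sp_{2k}(\integ)$ with $k\ge2$ and any $d$ it is a theorem of Mennicke \cite{mennicke}, which settles $(2,4)$. For $(4,3)$, the normal closure has finite index in $\Sp_{10}(\integ)$ by the normal subgroup theorem \cite{margulis}, so it is a congruence subgroup. Its ad\`elic closure contains each $\ell$-component of the transvection $T_1^3$. It therefore contains the whole $\ell$-adic closure of $\Gamma_Y$ for $\ell\ne3$ and, by Mennicke's theorem, the subgroup of level $3$ in $\Sp_{10}(\integ_3)$. This completes the proof.
\end{proof}

\section{Arithmetic applications}\label{secarith}

We first compare the fundamental groups of $\calu$ in characteristics zero and $p$, and then read off the $\integ_\ell$-monodromy.

\subsection{Specialization}

\begin{proposition}\label{propspec}
Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $W$. If $X\to\calu_W$ is a connected finite \'etale cover, then its special fiber and its geometric generic fiber are connected.
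\end{proposition}

\begin{remark}
If $p$ is odd or $n$ is even, this is an instance of the familiar specialization theory for tame covers. If $p=2$ and $n$ is odd, the discriminant is a square modulo $2$ and the ramification is wild. We remove this difficulty with the double cover studied by Saito \cite{saito}.
\end{remark}

\begin{proof}
The scheme $X$ is regular and connected, and has a $W$-point by Hensel's lemma. So its geometric generic fiber is connected.

To treat $X_k$ we may replace $X$ by a larger connected cover. If $p=2$ and $n$ is odd, we thus assume that $X$ dominates the \'etale double cover $\calu'$ defined by $\det H^{n-1}(Y,\rat_3)$. Meridians act on this cohomology by reflections, so $\calu'$ is branched along the discriminant in characteristic zero.

Let $\proj$ be the projective closure over $W$ of the affine space of forms, and let $\bar X$ be its normalization in $X$. We first show that $\bar X_k$ is regular in codimension one. It is enough to work over the strict henselization of $\proj$ at a general closed point of the hyperplane at infinity, or of the discriminant. Where the boundary is a divisor $\tau=0$ smooth over $W$, Abhyankar's lemma \cite[XIII, Sec.\ 5]{sga1} shows that $\bar X$ is a disjoint union of covers $y^i=\tau$. These are smooth over $W$. This deals with the hyperplane at infinity.

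The locus of singular hypersurfaces over $k$ is irreducible. Since $d\ge3$, its general member has a single singular point, which is ordinary quadratic. By \cite[XV, 1.3.2]{sga7}, the family is locally given by
\[
\Phi(z_1,\dots,z_n)+\tau=0\qquad\text{or}\qquad\Phi(z_1,\dots,z_{n-1})+z^2+\tau_1z+\tau=0,
\]
with $\Phi$ a nondegenerate quadratic form. The second equation occurs exactly when $p=2$ and $n$ is odd. We can vary the constant and linear terms of a local equation freely, so $\tau$, and $\tau_1$ if present, belong to a coordinate system over $W$. In the first case the discriminant is $\tau=0$, and we conclude as before.

In the second case the discriminant is $\tau_1^2=4\tau$. The double covers $\calu'$ and $z^2+\tau_1z+\tau=0$ are both branched exactly along this irreducible divisor. By purity of the branch locus they are locally isomorphic. The latter cover is smooth over $W$, with $z$ and $\tau_1$ among its coordinates. Its reduced boundary $2z+\tau_1=0$ is also smooth over $W$. So Abhyankar's lemma applies to $X\to\calu'$, and the claim follows.

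Since $\bar X$ is connected and proper over $W$, its special fiber is connected. Suppose that $\bar X_k$ is reducible. Divide its components into two nonempty sets, and let $x$ be a generic point of the intersection of the two unions. By what we have shown, $x$ has codimension at least two in $\bar X_k$. So the completed local ring of $\bar X$ at $x$ is a normal domain of dimension at least three, whose quotient by $p$ has disconnected punctured spectrum. This contradicts Grothendieck's connectedness theorem \cite[XIII, 2.1]{sga2}. Hence $\bar X_k$ is irreducible, and so is $X_k$.
\end{proof}

\subsection{$\integ_\ell$-monodromy}

\begin{theorem}\label{thmono}
Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $m$ be a divisor of $d$ which is invertible in $k$.
\begin{enumerate}
\item For $X=Y$, $Z_m$ or $Z_m\smallsetminus Y$, the monodromy group of $\prod_{\ell\ne p}H^*(X,\integ_\ell)$ over $\calu_k$ is the closure of the topological monodromy group.
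\item If $d$ is invertible in $k$, the monodromy group of $\prod_{\ell\ne p}H_n(F,\integ_\ell)$ is the closure of $G$. If $(n,d)$ is not exceptional, this is the projection of $\widehat G$.
\item Suppose that $(n,d)$ is not exceptional, that $m\ge3$, and that $\ell\ne p$ does not divide $d$. Consider the summand of $H^n(Z_m,\integ_\ell)$ on which $\mu_m$ acts by faithful characters, a Hermitian module over $\integ[\zeta_m]\otimes\integ_\ell$. Its monodromy group consists of all unitary transformations whose determinant is a power of $(-1)^n\zeta_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p=0$, part (a) is the comparison theorem. Let $p>0$. The families $Y\subset Z_m$ are smooth and proper over $\calu_W$, so the cohomology sheaves in question are lisse and commute with base change. By Proposition \ref{propspec}, the fundamental groups of both geometric fibers surject onto $\pi_1(\calu_W)$. This gives (a). Part (b) follows from Theorems \ref{thadelic} and \ref{thmain}.

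Over $\cx$ we have $Z_m=Z/\mu_{d/m}$. So the module in (c) is dual to a sum of modules $M_A$, where $t$ has order $m$ in $A$. These modules are free, and $q\not\equiv\pm1$ in $A$. The only condition which $\widehat G$ imposes on them is therefore the one on the determinant.
\end{proof}

We end with the two families of \cite[Thm.\ 4.3]{achter}. Characteristic three must be excluded for the second, since the triple cover is then inseparable.

\begin{corollary}\label{corcubic}
Let $k$ be an algebraically closed field of characteristic $p\ge0$.
\begin{enumerate}
\item For the family of all smooth cubic threefolds over $k$, the monodromy group in $\prod_{\ell\ne p}\Sp_{10}(\integ_\ell)$ is the whole product if $p=2$, and is the stabilizer of $Q$ otherwise.
\item Let $p\ne3$, and let $\Un_{4,1}$ be the unitary group of the unimodular $\integ[\zeta_3]$-lattice of signature $(4,1)$. For the cubic threefolds attached to smooth cubic surfaces over $k$, the monodromy group consists of the $(g_\ell)\in\prod_{\ell\ne p}\Un_{4,1}(\integ_\ell)$ such that $\det g_\ell$ is a sixth root of unity in $\integ[\zeta_3]$ independent of $\ell$, and $g_3\bmod\sqrt{-3}$ lies in the subgroup $W(E_6)$ of index two in ${\rm O}_5(\ff_3)$.
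\end{enumerate}
\end{corollary}

\begin{proof}
The topological monodromy group in (a) is given by Proposition \ref{propbeauville}. In (b) it is the preimage of $W(E_6)$ in $\Un_{4,1}(\integ)$ \cite[Thm.\ 2.14]{act02}, and the determinant of a meridian has order six. Strong approximation for $\Sp_{10}$ and $\SU_{4,1}$ shows that the closures are the stated groups. Now apply Theorem \ref{thmono}(a).
\end{proof}

\end{document}
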